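# The cohomology of affine henselian schemes in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finitely generated module $M$ over any Noetherian henselian pair $(A,I)$, we determine exactly the degrees in which $\widetilde M$ has non-zero cohomology on $\operatorname{Sph}(A,I)$. In particular, we characterize the Noetherian pairs for which all the sheaves $\widetilde M$ are acyclic. Over an arbitrary base, we extend the non-vanishing theorem of Gongyo, Kato and Uchiba from degree one to every degree up to the relative dimension, and show that none of these groups is finitely generated. We do the same for henselian affinoids.

## 1. Introduction

Let $(A,I)$ be a henselian pair. The affine henselian scheme $X=\operatorname{Sph}(A,I)$ is the space $V(I)$ with the sheaf of rings $\mathcal O(D(f))=(A_f)^h$, where $h$ denotes henselization along $I$. An $A$-module $M$ defines a sheaf $\widetilde M=M\otimes_A\mathcal O$.

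### Previous results

Greco and Strano [GS] asserted that quasi-coherent sheaves on $X$ have no higher cohomology. De Jong found a counterexample in characteristic zero. He also deduced from a theorem of Gabber that $H^q(X,\widetilde M)=0$ for $q>0$ when $A$ is an $\mathbb F_p$-algebra. See [dJ] and [De, Proposition 3.1.15, Theorem 3.2.6].

The strongest non-vanishing result I know of is due to Gongyo, Kato and Uchiba [GKU, Theorem 1.1, Corollary 1.2]. Its hypothesis is:

> $(*)$ $B$ is a flat $A$-algebra of henselian finite presentation, and $P_0\subseteq\mathfrak p$ are primes of $A$ with $I\subseteq\mathfrak p$, $I\not\subseteq P_0$, $\operatorname{char}A/P_0=0$ and $d:=\dim B\otimes_A\kappa(\mathfrak p)>0$.

Its conclusion is $H^1(\operatorname{Sph}(B,IB),\mathcal O)\ne0$. They deduce that $H^1(\mathcal O)\neq0$ for positive-dimensional henselian affinoids in characteristic zero [GKU, Theorem 1.4]. These results concern degree one only, and $(*)$ is sufficient but not necessary.

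### New results

Call a prime $P$ of a pair $(A,I)$ **relevant** if $I\not\subseteq P$ and $\kappa(P)$ has characteristic zero. For a topological space $T$, let $\operatorname{cd}T$ be the supremum of the integers $q$ such that $H^q(T,\mathcal F)\neq0$ for some sheaf $\mathcal F$ of $\mathbb Q$-vector spaces.

**Theorem 1.** *Let $(A,I)$ be a Noetherian henselian pair, $X=\operatorname{Sph}(A,I)$, and $M$ a finitely generated $A$-module. Put*
$$c(M)=\sup\{\operatorname{cd}V(I+P): P\in\operatorname{Supp}M\text{ relevant}\},$$
*with $c(M)=0$ if there is no such $P$. Then, for $q\ge1$,*
$$H^q(X,\widetilde M)\ne0\iff q\le c(M).$$
*More precisely, if $P\in \operatorname{Supp}M$ is relevant and $1\le q\le\operatorname{cd}V(I+P)$, then $H^q(X,\widetilde M)\otimes_A\kappa(P)$ is infinite-dimensional over $\kappa(P)$.*

**Corollary 2.** *Let $(A,I)$ be a Noetherian henselian pair.*

*(a) The following are equivalent:*

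* *$H^1(X,\mathcal O)=0$;*
* *$H^q(X,\widetilde M)=0$ for all $A$-modules $M$ and all $q\geq1$;*
* *$A/P$ is a local ring for every relevant prime $P$.*

*(b) Suppose $A$ is a domain of characteristic zero, $I\ne0$, and $A/I$ is of finite type over a field. Then $H^q(X,\mathcal O)$ has infinite rank over $A$ for $1\le q\le\dim X$, and is zero for $q>\dim X$.*

For example, $H^1(\mathcal O)\ne0$ for the pair $(\mathbb Z[[t]],(t))$. This pair does not satisfy $(*)$ over any base.

The next theorem has no Noetherian, flatness or finite presentation hypothesis. An $A$-algebra is *of henselian finite type* if it is a quotient of some $A\{x_1,\dots,x_n\}=A[x_1,\dots,x_n]^h$.

**Theorem 3.** *Let $(A,I)$ be any henselian pair, $B$ an $A$-algebra of henselian finite type, and $X=\operatorname{Sph}(B,IB)$. Let $P$ be a relevant prime of $(B,IB)$, and let $d$ be the transcendence degree of $\kappa(P)$ over $\kappa(P\cap A)$. Let $M$ be a $B$-module with $M\otimes_B\kappa(P)\ne0$. Then $H^q(X,\widetilde M)\otimes_B\kappa(P)$ is infinite-dimensional for every $1\le q\le d$.*

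**Corollary 4.** *Under $(*)$, for every $1\le q\le d$ the $B$-module $H^q(\operatorname{Sph}(B,IB),\mathcal O)$ is non-zero, and is not even finitely generated.*

This range is sharp. If $A/I$ is a field, the cohomology vanishes above degree $d$ by Grothendieck's vanishing theorem.

**Theorem 5.** *Let $V$ be a henselian valuation ring of height one and characteristic zero. Let $\mathcal A$ be a henselian affinoid algebra of dimension $d$ over $\operatorname{Frac}V$, with associated affinoid $\mathcal X$. Then $H^q(\langle\mathcal X\rangle,\mathcal O_{\mathcal X})$ is not finitely generated over $\mathcal A$ for $1\le q\le d$, and is zero for $q>d$.*

### Method and conventions

For a locally closed subset $S$ of a space and an abelian group $G$, write $G_S$ for the constant sheaf on $S$ extended by zero. A section $w\in\mathcal O(U)$ gives a map $\mathbb Z_U\to\mathcal O$. We choose $w$ by Hensel's lemma so that it ramifies along the boundary of $U$. A normalized trace then shows that this map carries certain purely topological classes, of any degree, to non-zero classes.

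The comparison with constant sheaves goes back to de Jong's example. The use of a ramified Hensel root comes from [GKU], whose Lemma 3.1 is the prototype of Lemma 2.1 below.

We define $\operatorname{Sph}(A,I)$ by the same formula when the pair is not henselian. We use the following standard facts ([De, §§2–3], [St, 0AGV, 0DYE]).

* The stalk $\mathcal O_x=(A_x)^h$ is local, and is ind-étale and faithfully flat over $A_x$. It is Noetherian if $A$ is.
* Henselization commutes with quotients and filtered colimits.
* The functor $M\mapsto\widetilde M$ is exact. If the pair is henselian, $\Gamma(X,\widetilde M)=M$.

We also use that sheaf cohomology commutes with cofiltered limits of spectral spaces along spectral maps [St, 0A37].

## 2. Detecting cohomology classes

**Lemma 2.1.** *Let $K$ be a field of characteristic zero. Let $\mathcal L$ be a sheaf of $K$-algebras on a space $Z$ whose stalks are algebraic field extensions of $K$. Let $U\subsetneq Z$ be open, and let $\Phi\in K[T]$ be monic of degree $N$. Suppose that $\Phi$ has a root $w\in\mathcal L(U)$ and is irreducible over $\mathcal L_y$ for every $y\notin U$. Then*
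$$(w,w^2,\dots,w^{N-1}):K_U^{\oplus(N-1)}\longrightarrow\mathcal L$$
*is a split injection of sheaves of $K$-vector spaces.*

*Proof.* Let $E=K[T]/(\Phi)$. This is a field, since $U\neq Z$. The root $w$ makes $\mathcal L|_U$ a sheaf of $E$-algebras.

For $s$ algebraic over $E$, put $\tau(s)=\operatorname{Tr}_{E'/E}(s)/[E':E]$, where $E'$ is any finite extension of $E$ containing $s$. This is the average of the roots of the minimal polynomial of $s$ over $E$. The map $\tau$ is $E$-linear and is the identity on $E$.

For $s\in\mathcal L(\Omega)$, define a function $\lambda(s):\Omega\to E/K$ by
$$\lambda(s)(z)=\begin{cases}\tau(s_z)\bmod K,& z\in U,\\ 0,& z\notin U.\end{cases}$$
We claim that it is locally constant.

If $z\in U$, the minimal polynomial of $s_z$ over $E$ kills $s$ near $z$. Being irreducible, it is the minimal polynomial of all nearby germs. So $\lambda(s)$ is constant near $z$.

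If $y\notin U$, let $\mu$ be the minimal polynomial of $s_y$ over $K$. Since $\Phi$ is irreducible over $K(s_y)$, the ring $E\otimes_KK[T]/(\mu)$ is a field. Hence $\mu$ is irreducible over $E$. For $z\in U$ near $y$ we have $\mu(s_z)=0$, so $\tau(s_z)$ is the average of the roots of $\mu$, which lies in $K$. Thus $\lambda(s)$ vanishes near $y$.

We have therefore defined a $K$-linear map of sheaves $\lambda:\mathcal L\to(E/K)_U$. It sends $w,\dots,w^{N-1}$ to the basis $T,\dots,T^{N-1}$ of $E/K$. ∎

**Proposition 2.2.** *Let $\mathcal O$ be a sheaf of $A$-algebras on a space $X$, and let $K=\kappa(P)$ be a residue field of $A$ of characteristic zero. Suppose given:*

1. *a continuous map $g:Z\to X$, a sheaf $\mathcal L$ on $Z$ as in Lemma 2.1, and an $A$-algebra map $g^{-1}\mathcal O\to\mathcal L$;*
2. *an open $U\subseteq X$ with $g^{-1}U\ne Z$, and a class $\gamma\in H^q(X,\mathbb Z_U)$ with non-zero image in $H^q(Z,\mathbb Q_{g^{-1}U})$;*
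3. *a monic $\Phi\in K[T]$ of degree $N$, irreducible over $\mathcal L_y$ for all $y\notin g^{-1}U$, and a section $w\in\mathcal O(U)$ whose image in $\mathcal L$ is a root of $\Phi$.*

*Then $\dim_K H^q(X,M\otimes_A\mathcal O)\otimes_AK\ge N-1$ for every $A$-module $M$ with $M\otimes_AK\ne0$.*

*Proof.* Choose an $A$-linear map $\ell:M\to K$ and $m\in M$ with $\ell(m)=1$. The map $\ell$ induces an $A$-linear map
$$H^q(X,M\otimes_A\mathcal O)\to H^q(Z,\mathcal L).$$
For $1\le j<N$, let $\gamma_j$ be the image of $\gamma$ under $m\otimes w^j:\mathbb Z_U\to M\otimes_A\mathcal O$. The image of $\gamma$ in $H^q(Z,K_{g^{-1}U})$ is non-zero, since $\mathbb Q$ is a direct summand of $K$. By Lemma 2.1, the images of the $\gamma_j$ in $H^q(Z,\mathcal L)$ are linearly independent over $K$. ∎

**Construction 2.3.** Let $(A,I)$ be any pair. Let $Z\subseteq\operatorname{Sph}(A,I)$ be an irreducible closed subset with generic point $\zeta$, let $P\subseteq\zeta$ be a prime of $A$, and put $K=\kappa(P)$. By faithful flatness, $\mathcal O_\zeta$ has a prime over $P$. Choose one; its residue field $L$ is algebraic over $K$.

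Let $\mathcal L$ be the image of $\mathcal O|_Z\otimes_AK$ in the constant sheaf $L_Z$. For $y\in Z$, let $R_y$ be the image of $\mathcal O_y\to\mathcal O_\zeta\to L$. Then $R_y$ is a local domain, and
$$\mathcal L_y=K\cdot R_y=\operatorname{Frac}R_y .$$

We will check irreducibility with the following lemma. Call an inclusion of domains $S\subseteq R$ *ind-unramified* if every finite subset of $R$ lies in an unramified $S$-subalgebra of finite type. For instance, $A/P\subseteq R_y$ is ind-unramified.

**Lemma 2.4.** *Let $v$ be a valuation of a field $L$ with value group $\mathbb Z$.*

*(a) If $S\subseteq R$ is ind-unramified, $L=\operatorname{Frac}R$, and $v\ge0$ on $R$, then $v$ also has value group $\mathbb Z$ on $\operatorname{Frac}S$.*

*(b) If $N\geq2$, $v(\beta)\ge v(\alpha)>0$, and $v(\alpha)$ is prime to $N$, then $T^N+\beta T-\alpha$ is irreducible over $L$.*

*Proof.* (a) The field $L$ is algebraic over $\operatorname{Frac}S$. So the valuation ring $O$ of $v$ on $\operatorname{Frac}S$ is a discrete valuation ring; let $\pi$ be a uniformizer. If $S'\subseteq R$ is unramified of finite type over $S$, then $O[S']$ is unramified of finite type over $O$. Its localization at the centre of $v$ is a Noetherian local domain with maximal ideal $(\pi)$. Hence every non-zero element of $\operatorname{Frac}S'$ has value in $\mathbb Z\,v(\pi)$.

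(b) Let $\theta$ be a root, and extend $v$ to $L(\theta)$. The equation forces $v(\theta)>0$. Thus $v(\beta\theta)>v(\alpha)$, and $Nv(\theta)=v(\alpha)$. The ramification index of $L(\theta)/L$ is therefore at least $N$. ∎

## 3. Topological classes

**Lemma 3.1.** *Let $T$ be a Noetherian space and $1\le q\le\operatorname{cd}T$. There are closed subsets $Y\subseteq Z\subseteq T$, with $Z$ irreducible, and a class $c\in H^{q-1}(Y,\mathbb Z)$ whose boundary $\partial c$ is non-zero in $H^q(Z,\mathbb Q_{Z\setminus Y})$.*

*Proof.* A sheaf of $\mathbb Q$-vector spaces is the filtered union of its subsheaves generated by finitely many local sections. Each of these is an iterated extension of quotients of sheaves $\mathbb Q_U$ with $U$ open. Every $\mathbb Q$-subsheaf of $\mathbb Q_U$ has the form $\mathbb Q_{U'}$, so these quotients have the form $\mathbb Q_S$ with $S$ locally closed. By stratifying $S$, we may take $S$ irreducible.

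Suppose $H^q(T,\mathbb Q_S)=0$ for all irreducible locally closed $S$. Then $H^q(T,-)$ vanishes on all sheaves of $\mathbb Q$-vector spaces. Dimension shifting gives $\operatorname{cd}T<q$, a contradiction.

Choose such an $S$ with $H^q(T,\mathbb Q_S)\neq 0$, and put $Z=\overline S$ and $Y=Z\setminus S$. Constant sheaves on $Z$ are flasque. Hence the boundary map $H^{q-1}(Y,\mathbb Z)\otimes\mathbb Q\to H^q(Z,\mathbb Q_{Z\setminus Y})$ is surjective. ∎

To apply Hensel's lemma we must replace $Y$ by a hypersurface. The next lemma does this. It is modelled on the "swelling" of closed covers in classical dimension theory.

**Lemma 3.2.** *Let $R$ be a ring, $Y\subseteq\operatorname{Spec}R$ a closed subset, and $c\in H^m(Y,\mathbb Z)$. There is $f\in R$ such that $Y\subseteq V(f)$ and $c$ extends to a class in $H^m(V(f),\mathbb Z)$.*

*Proof.* The spectral space $Y$ is a cofiltered limit of finite $T_0$-spaces [St, 09XX]. So $c=\varphi^*c_0$ for a continuous map $\varphi:Y\to\Pi$ to a finite $T_0$-space and some $c_0\in H^m(\Pi,\mathbb Z)$.

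Write $r\le p$ if $r\in\overline{\{p\}}$. Continuity of $\varphi$ means that all the sets $Y_p=\varphi^{-1}\{r:r\le p\}$ are closed.

We first note that continuous maps $\psi,\varphi:Y\to\Pi$ with $\psi\le\varphi$ pointwise induce the same map on $H^*(-,\mathbb Z)$. Give $\{0,1\}$ the topology in which $0$ is closed and $1$ is dense. Then $\psi$ on $Y\times\{0\}$ and $\varphi$ on $Y\times\{1\}$ define a continuous map $Y\times\{0,1\}\to\Pi$. Direct image along the projection to $Y$ equals restriction to $Y\times\{0\}$, so it is exact and preserves constant sheaves. The projection therefore induces an isomorphism on cohomology, and both sections induce its inverse. This proves the assertion.

Call a closed set *principal* if it has the form $V(g)$. List the elements of $\Pi$ so that $r$ precedes $p$ whenever $r<p$. We enlarge $Y$ step by step to make every $Y_p$ principal.

Suppose $Y_r$ is principal for all $r$ preceding $p$. Then $\bigcup_{r<p}Y_r=V(g)$ for some $g\in R$. The set $W=\varphi^{-1}\{r:r\not\ge p\}$ is closed, and $Y_p\cap W=V(g)$. Hence some power of $g$ equals $h+h'$, where $h$ vanishes on $Y_p$ and $h'$ vanishes on $W$. The set $H=V(h)$ contains $Y_p$, and $H\cap W=V(g)$.

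Put $Y'=Y\cup H$. Define $\varphi':Y'\to\Pi$ to be $p$ on $H\setminus V(g)$ and $\varphi$ elsewhere. Then
$$Y'_r=Y_r\cup H\quad(r\ge p),\qquad Y'_r=Y_r\quad(r\not\ge p).$$
So $\varphi'$ is continuous, $Y'_p=H$ is principal, and the sets indexed by elements preceding $p$ are unchanged. Since $H\setminus V(g)$ misses $W$, we have $\varphi'|_Y\le\varphi$. Thus $\varphi'^*c_0$ extends $c$.

After finitely many steps every $Y_p$ is principal, and hence so is their union. ∎

We also need explicit classes. Let $q\geq1$, let $b_1,\dots,b_q$ be elements of a ring $R$, and put
$$b_0=1-b_1-\dots-b_q,\qquad f=b_0b_1\cdots b_q.\tag{1}$$
For $J\subseteq\{0,\dots,q\}$, let $H_J=V(b_j:j\in J)$. This set is empty when $|J|=q+1$. So on $\operatorname{Spec}R$ there is a resolution
$$0\to\mathbb Z_{D(f)}\to\mathbb Z\to\bigoplus_{|J|=1}\mathbb Z_{H_J}\to\cdots\to\bigoplus_{|J|=q}\mathbb Z_{H_J}\to0.\tag{2}$$
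Let $C^\bullet$ be the complex with $C^m=\bigoplus_{|J|=m}\mathbb Z$ for $0\le m\le q$, with the same alternating differential. Then $H^q(C^\bullet)\cong\mathbb Z$. Constant sections map $C^\bullet$ to the global sections of the resolution. A fixed generator therefore gives a class
$$\gamma(b)\in H^q(\operatorname{Spec}R,\mathbb Z_{D(f)}),$$
compatible with ring homomorphisms. For affine space, compare [Ha, Exercise III.2.1(b)].

**Lemma 3.3.** *Let $k$ be a field and $\pi=(b_1,\dots,b_d):Z\to\mathbb A^d_k$ a finite surjective morphism. For $1\le q\le d$, the class $\gamma(b_1,\dots,b_q)$ is non-zero in $H^q(Z,\mathbb Q_{D(f)})$. Consequently $\operatorname{cd}=\dim$ for non-empty affine schemes of finite type over a field.*

*Proof.* It suffices to show that the image of the class in étale cohomology, with coefficients in the discrete group $\mathbb Q$, is non-zero. All sheaves in this proof are étale sheaves.

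Let $T$ be a normal integral Noetherian scheme and $j$ the inclusion of its generic point. The strict henselizations of $T$ are domains, and profinite groups have no higher cohomology with coefficients in $\mathbb Q$. This gives the well-known facts that $Rj_*\mathbb Q=\mathbb Q$ and $H^i_{\text{ét}}(T,\mathbb Q)=0$ for $i>0$.

Take first $Z=\mathbb A^d_k$ with its coordinates, and write $U=D(f)$. Every $H_J$ in (2) is an affine space. So $C^\bullet\otimes\mathbb Q$ computes $H^*_{\text{ét}}(\mathbb A^d_k,\mathbb Q_U)$, and the class is non-zero.

For general $Z$, the Galois module $j^*\pi_*\mathbb Q$ consists of the functions on the geometric generic fibre of $\pi$, a non-empty finite set. Averaging gives a retraction
$$\pi_*\mathbb Q\to j_*j^*\pi_*\mathbb Q\to j_*\mathbb Q=\mathbb Q$$
of $\mathbb Q\to\pi_*\mathbb Q$. Tensoring with $\mathbb Q_U$ shows that $\mathbb Q_U\to\pi_*\mathbb Q_{\pi^{-1}U}$ is split injective. Since $\pi$ is finite, $\pi_*$ is exact. Thus $\pi^*$ is injective on $H^q_{\text{ét}}(\mathbb A^d_k,\mathbb Q_U)$, which proves the first assertion.

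The second follows from Noether normalization and Grothendieck's vanishing theorem. ∎

## 4. Noetherian pairs

### Proof of Theorem 1: vanishing

Suppose $P$ is not relevant. If $I\subseteq P$, then $\widetilde{A/P}$ is the structure sheaf of the ordinary affine scheme $\operatorname{Spec}A/P$, so it is acyclic. If $A/P$ has positive characteristic, it is acyclic by de Jong's theorem quoted in §1.

By prime filtrations and filtered colimits, $\widetilde{M'}$ is therefore acyclic for every $A$-module $M'$ that is torsion as an abelian group.

Now let $P$ be relevant and put $R=A/P$. The long exact sequence of
$$0\to R\to R\otimes\mathbb Q\to R\otimes\mathbb Q/\mathbb Z\to0$$
gives $H^q(X,\widetilde R)=H^q(X,\widetilde{R\otimes\mathbb Q})$ for $q\geq1$. For $q=1$ we use that the sequence of global sections is exact. The sheaf $\widetilde{R\otimes\mathbb Q}$ is a sheaf of $\mathbb Q$-vector spaces supported on $V(I+P)$. So these groups vanish for $q>\operatorname{cd}V(I+P)$.

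Finally, $M$ has a finite filtration with quotients $A/P$, where $P\in\operatorname{Supp}M$. Hence $H^q(X,\widetilde M)=0$ for $q>c(M)$.

### Proof of Theorem 1: non-vanishing

Let $P\in\operatorname{Supp}M$ be relevant, put $K=\kappa(P)$, and let $1\le q\le\operatorname{cd}V(I+P)$. By Nakayama's lemma, $M\otimes_AK\ne0$. Fix $N\ge2$. We construct the data of Proposition 2.2.

*The class.* Apply Lemma 3.1 to $V(I+P)$ to obtain $Y\subseteq Z$ and $c$. By Lemma 3.2 for $A/I$, there is $f\in A$ such that $c$ extends to a class $\tilde c$ on $H=X\cap V(f)\supseteq Y$. Put
$$U=X\setminus H,\qquad \gamma=\partial\tilde c\in H^q(X,\mathbb Z_U).$$
The composite
$$H^q(X,\mathbb Z_U)\to H^q(Z,\mathbb Q_{Z\cap U})\to H^q(Z,\mathbb Q_{Z\setminus Y})$$
sends $\gamma$ to $\partial c\neq0$. So $\gamma$ has non-zero image in the middle group. In particular, $Z\cap H$ is neither empty nor all of $Z$. It follows that $f\notin P$.

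*The polynomial.* Apply Construction 2.3 to $Z$ and $P$, and let $y_1,\dots,y_r$ be the generic points of $Z\cap H$. Each $R_{y_i}$ is a Noetherian local domain. It is not a field, since its maximal ideal contains the non-zero image of $I$. So it is dominated by a discrete valuation $v_i$ of $\mathcal L_{y_i}$ [St, 00PH], which we normalize to have value group $\mathbb Z$.

By Lemma 2.4(a), each $v_i|_K$ has value group $\mathbb Z$. These valuations of $K$ are pairwise inequivalent, because their centres $y_i$ on $A/P$ are distinct. Weak approximation gives $b,b'\in A\setminus P$ with $v_i(b/b')=1$ for all $i$. Choose $e\in I\setminus P$ and put
$$a=b\,b'^{\,N-1}e^N\in I.$$
Then $v_i(a)>0$ and $v_i(a)\equiv1\pmod N$ for all $i$. Since $v_i(f)>0$, we can choose $n$ with $nv_i(f)\ge v_i(a)$ for all $i$. Set
$$\Phi=T^N+f^nT-a.$$

By Lemma 2.4(b), $\Phi$ is irreducible over each $\mathcal L_{y_i}$. Every $y\in Z\cap H$ is a specialization of some $y_i$, and then $\mathcal L_y\subseteq\mathcal L_{y_i}$. So $\Phi$ is irreducible over $\mathcal L_y$.

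On $U$, zero is a simple root of $\Phi$ modulo $I$. It lifts to a root $w\in(A_f)^h=\mathcal O(U)$.

Proposition 2.2 now gives $\dim_KH^q(X,\widetilde M)\otimes_AK\ge N-1$. Since $N$ is arbitrary, Theorem 1 follows. ∎

### Proof of Corollary 2

(a) By Theorem 1 and passage to filtered colimits, each of the first two conditions is equivalent to $c(A)=0$. It remains to show that $T=V(I+P)$ has $\operatorname{cd}T=0$ if and only if $A/P$ is local.

The space $T$ contains all closed points of $\operatorname{Spec}A/P$. It is connected, because $A/P$ is a domain and idempotents lift in a henselian pair.

If $A/P$ is local, then $\Gamma(T,-)$ is the stalk at the closed point, so $\operatorname{cd}T=0$.

Conversely, suppose $\operatorname{cd}T=0$. If an irreducible component $Z$ of $T$ contained two closed points $x,y$, we would have $H^1(Z,\mathbb Q_{Z\setminus\{x,y\}})=\mathbb Q$. So each component has exactly one closed point. Components that meet have the same closed point. By connectedness, $T$ has only one.

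(b) Apply Theorem 1 with $P=0$, together with Lemma 3.3. ∎

**Remark.** The Noetherian hypothesis cannot be dropped from Theorem 1 or Corollary 2. Take $I=t\,\mathbb Q(x)[[t]]$ and $A=\mathbb Q[x]+I$. For $0\ne f\in\mathbb Q[x]$, the ring $A_f=\mathbb Q[x]_f+I$ is $I$-adically complete. So $\mathcal O$ is the direct sum of $\mathcal O_{\mathbb A^1}$ and a constant sheaf, and it is acyclic.

## 5. Arbitrary base rings

### Proof of Theorem 3

Write $B$ as a quotient of $A\{x_1,\dots,x_n\}$. Put $K=\kappa(P)$ and $F=\kappa(P\cap A)$. Fix $a\in I$ with non-zero image in $F$, and fix $1\le q\le d$.

**Step 1: passage to a valuation ring.** Choose a valuation ring $W$ of $K$ dominating the localization of $B/P$ at a maximal ideal. Put $V=W\cap F$, with maximal ideal $\mathfrak n$ and residue field $k$. Since $IB$ lies in the Jacobson radical of $B$, the ideal $I$ maps into $\mathfrak n$. Consider the subrings
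$$S=V[\bar x_1,\dots,\bar x_n]\ \subseteq\ B'=V[B/P]\ \subseteq\ W.$$

The ring $A\{x\}$ is a filtered colimit of étale $A[x]$-algebras that agree with $A[x]$ modulo $I$. Hence $B'$ is a filtered union of unramified $S$-algebras $S_\lambda$ of finite type, for which $S/\mathfrak nS\to S_\lambda/\mathfrak nS_\lambda$ is surjective. In particular, $K=\operatorname{Frac}B'$ is algebraic over $\operatorname{Frac}S$.

For a domain of finite type over a valuation subring, the special fibre is either empty or has the same dimension as the generic fibre [St, 00QK]. The special fibres of $S$ and of the $S_\lambda$ are non-empty, since these rings lie in $W$. So they all have dimension $d$.

As $S/\mathfrak nS$ is Noetherian, its quotients $S_\lambda/\mathfrak nS_\lambda$ stabilize. Thus $B'/\mathfrak nB'$ is a $d$-dimensional quotient of $S/\mathfrak nS$.

Let $Z$ be a $d$-dimensional irreducible component of $\operatorname{Spec}B'/\mathfrak nB'$. Apply Construction 2.3 to the pair $(B',\mathfrak nB')$, the subset $Z$, and the zero ideal of $B'$. The map of pairs $(B,IB)\to(B',\mathfrak nB')$ gives a map $g:Z\to X$ and a $B$-algebra map $g^{-1}\mathcal O_X\to\mathcal L$.

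**Step 2: the class.** By Nagata's form of Noether normalization [St, 00OY], there are $b_1,\dots,b_d\in\mathbb Z[x_1,\dots,x_n]$ such that $S/\mathfrak nS$ is finite over $k[b_1,\dots,b_d]$. The resulting map $Z\to\mathbb A^d_k$ is finite and surjective.

Regard the $b_i$ as elements of $B$. Define $b_0$ and $f$ from $b_1,\dots,b_q$ by (1), and put $U=D(f)\subseteq X$. Then $g^{-1}U\ne Z$. By Lemma 3.3, the class $\gamma(b_1,\dots,b_q)\in H^q(X,\mathbb Z_U)$ has non-zero image in $H^q(Z,\mathbb Q_{g^{-1}U})$.

**Step 3: the polynomial.** Write $V[b]=V[b_1,\dots,b_d]\subseteq S$. The ring $S$ is quasi-finite over $V[b]$ at every prime containing $\mathfrak n$. By Zariski's main theorem [St, 00Q9], its local ring at such a prime is a localization of an integral extension of $V[b]$. So $\operatorname{Frac}S$ is finite over $F(b)$. Consequently $b_1,\dots,b_d$ are algebraically independent over $F$, and $V[b]$ is a normal domain.

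Let $N$ be any prime number greater than $[\operatorname{Frac}S:F(b)]$, and put
$$\Phi=T^N+fT-af.$$
By Hensel's lemma, $\Phi$ has a root in $\mathcal O_X(U)$. We claim that it is irreducible over $\mathcal L_y$ for every $y\in Z$ with $f(y)=0$.

Étale $B'$-algebras descend to some $S_\lambda$, so $S\subseteq R_y$ is ind-unramified. It therefore suffices to prove irreducibility over $\operatorname{Frac}S'$ for each unramified $S$-subalgebra $S'\subseteq R_y$ of finite type.

Let $y'\subset S'$ be the contraction of the maximal ideal of $R_y$. It contains $\mathfrak n$ and some $b_i$ with $0\le i\le q$. The map $V[b]\to S'$ is quasi-finite at $y'$. By Zariski's main theorem and going-down for integral extensions of a normal domain [St, 00H8], there is a prime $Q\subseteq y'$ of $S'$ lying over the prime $(b_i)$ of $V[b]$.

Choose a valuation $v$ of $\operatorname{Frac}S'$ dominating $S'_Q$. It extends the $b_i$-adic valuation of $F(b)$ to a finite extension, so it is discrete. Normalize it to have value group $\mathbb Z$. By Lemma 2.4(a), $v(b_i)$ is the ramification index of $v|_{\operatorname{Frac}S}$ over $F(b)$. Hence $0<v(b_i)<N$.

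The element $a$ and the other factors of $f$ are units for the $b_i$-adic valuation. So $v(af)=v(f)=v(b_i)$, which is positive and prime to $N$. Lemma 2.4(b) proves the claim.

Proposition 2.2 gives $\dim_KH^q(X,\widetilde M)\otimes_BK\ge N-1$ for all large primes $N$. ∎

### Proof of Corollary 4

Write $B=S^h$ with $S$ flat and finitely presented over $A$ ([De, Lemma 5.2.11]; see [GKU, Lemma 5.1]). Let $\zeta$ be the generic point of a $d$-dimensional component of the spectrum of $S\otimes_A\kappa(\mathfrak p)=B\otimes_A\kappa(\mathfrak p)$.

Choose $d$ elements of $S$ whose images form a transcendence basis of $\kappa(\zeta)$ over $\kappa(\mathfrak p)$. They define a local homomorphism
$$A[t_1,\dots,t_d]_{\mathfrak p[t]}\to S_\zeta.$$
Its source becomes a field modulo $\mathfrak p$. So it is flat, by the fibrewise criterion of flatness [St, 00R7]. Hence $B_\zeta$ is flat over $A[t]$.

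By going-down, $B$ has a prime $P$ lying over $P_0[t]$. This prime is relevant, and $\kappa(P)$ has transcendence degree at least $d$ over $\kappa(P_0)$. Apply Theorem 3 with $M=B$. ∎

## 6. Henselian affinoids

We prove Theorem 5. Put $F=\operatorname{Frac}V$ and $k=V/\mathfrak m_V$. Fix $0\ne a\in\mathfrak m_V$, and normalize the valuation $v$ of $F$ by $v(a)=1$.

We recall the definitions from [Ka, §§3.1–3.2]. We have $\mathcal A=B[1/a]$, with $B$ flat and of henselian finite presentation over $V$. An admissible blow-up $Y$ is the $a$-adic henselization of the blow-up of $\operatorname{Spec}B$ in a finitely generated ideal containing a power of $a$. The locally ringed space $(\langle\mathcal X\rangle,\mathcal O^{\rm int})$ is the limit of all such $Y$, and $\mathcal O_{\mathcal X}=\mathcal O^{\rm int}[1/a]$.

**Normalization.** Lift a Noether normalization of $B/\mathfrak m_VB$ to a map $C=V\{t_1,\dots,t_e\}\to B$. This map is finite, because its reduction is ([De, 5.1.1]; see [GKU, Proposition 2.3]).

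The ring $C$ is $a$-adically separated [Ka, §2.1]. So it embeds in the ring of restricted power series over $\widehat V$, and each non-zero element of $C$ is a scalar times an element with non-zero reduction. As $B$ is $V$-flat, $C\to B$ is injective. Hence $e=d$.

**Vanishing.** The space underlying each $Y$ is that of a scheme of finite type over $k$. By flatness, each point $y$ is a specialization, in the algebraic blow-up, of a point $\eta\in\operatorname{Spec}\mathcal A$. The field $\kappa(\eta)$ has transcendence degree at most $d$ over $F$. Taking a valuation of $\kappa(\eta)$ centred at $y$ shows that $\kappa(y)$ has transcendence degree at most $d$ over $k$.

Thus $\dim Y\le d$. Passing to the limit gives the vanishing for $q>d$.

Now fix $1\le q\le d$. Put $K_0=\operatorname{Frac}C$. Let $K$ be the residue field of $\mathcal A$ at a prime lying over the zero ideal of $C$. Let $N>[K:K_0]$ be a prime number. We again construct the data of Proposition 2.2.

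**Step 1: the class and the section.** For $x\in\langle\mathcal X\rangle$ and $h\in B$, put
$$v_x(h)=\sup\{m/n:h^n\in a^m\mathcal O^{\rm int}_x\}\in[0,\infty].$$
In the local ring $\mathcal O^{\rm int}_x$ the ideal $(h^n,a^m)$ is invertible. So one of its two generators divides the other, and each of these conditions is open in $x$. Thus $v_x$ is a semivaluation, and $v_x(h)$ is continuous in $x$. This is the usual map to the Berkovich spectrum.

Define a continuous map
$$\rho:\langle\mathcal X\rangle\to[-\infty,\infty]^q,\qquad \rho_i(x)=v_x(t_i)-v_x(t_i-1).$$
At most one of the two terms is non-zero. Put
$$f=\prod_{i=1}^qt_i(t_i-1),\qquad\Sigma=\Bigl\{s\in\mathbb R^q:\sum|s_i|\le1\Bigr\},$$
and let $\Sigma^\circ$ be the interior of $\Sigma$. Then $U=\rho^{-1}(\Sigma^\circ)$ is the set where $v_x(f)<1$. Let $\gamma\in H^q(\langle\mathcal X\rangle,\mathbb Z_U)$ be the pullback of a generator of
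$$H^q([-\infty,\infty]^q,\mathbb Z_{\Sigma^\circ})=H^q_c(\Sigma^\circ,\mathbb Z)=\mathbb Z.$$

For $x\in U$, the element $a/f$ lies in the radical of $a\mathcal O^{\rm int}_x$. By Hensel's lemma,
$$\Phi=T^N-T-a/f$$
has a unique root in that radical. By uniqueness, these roots glue to a section $w\in\mathcal O^{\rm int}(U)$.

**Step 2: the test space.** For $s\in\Sigma$, set $s_i=0$ for $i>q$. Put $u_i=t_i$ if $s_i\ge0$, and $u_i=t_i-1$ otherwise. Define a valuation $v_s$ on $C$, and hence on $K_0$, by
$$v_s\Bigl(\sum c_\alpha u^\alpha\Bigr)=\min_\alpha\Bigl(v(c_\alpha)+\sum\alpha_i|s_i|\Bigr).$$
When $s_i=0$, the two choices of $u_i$ give the same value. So $s\mapsto v_s$ is a continuous injection of the compact set $\Sigma$ into the Hausdorff space $[0,\infty]^C$.

Let $K'\supseteq K$ be a finite Galois extension of $K_0$, with group $G$. Let $\mathcal R$ be the Zariski–Riemann space of valuation rings $W$ of $K'$ with $C\subseteq W$ and $a\in\mathfrak m_W$. It is a spectral space.

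Each such $W$ contains the image of $B$, which is integral over $C$. Taking centres on all admissible blow-ups therefore defines a continuous map $g:\mathcal R\to\langle\mathcal X\rangle$. Define $v_W$ on $W$ by the same formula as $v_x$. It agrees with $v_{g(W)}$ on $B$. Put
$$Z=\{W\in\mathcal R: v_W|_C=v_s\text{ for some }s\in\Sigma\}.$$
This is a closed, $G$-stable subspace of $\mathcal R$. The map $p=\rho\circ g:Z\to\Sigma$ sends $W$ to $s$.

For $W\in Z$, the prime $\bigcap_na^nW$ meets $C$ in zero. It is therefore zero, since $K'/K_0$ is algebraic. So $v_W$ is a real valuation of $K'$ extending $v_s$.

It follows that $p^{-1}(s)$ is the disjoint union, over the finitely many extensions $v'$ of $v_s$ to $K'$, of the sets $\{W\in\mathcal R:W\subseteq O_{v'}\}$. Each of these is the closure of the valuation ring $O_{v'}$, hence is irreducible. The group $G$ permutes them transitively.

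The map $p$ is closed, since $Z$ is quasi-compact and $\Sigma$ is Hausdorff. Each fibre is quasi-compact and stable under generization, so it is the intersection of its quasi-compact open neighbourhoods. By [St, 0A37], the stalks of $R^ip_*$ are therefore the cohomology groups of the fibres.

For $\mathcal G=\mathbb Q_{\Sigma^\circ}$ we obtain
$$R^ip_*p^{-1}\mathcal G=0\quad(i>0),\qquad(p_*p^{-1}\mathcal G)^G=\mathcal G.$$
Averaging over $G$ shows that $H^q(\Sigma,\mathcal G)\to H^q(Z,p^{-1}\mathcal G)$ is injective. Hence $\gamma$ has non-zero image in $H^q(Z,\mathbb Q_{Z\cap g^{-1}U})$.

**Step 3: the sheaf of fields.** On $Z$, put $\mathcal L=g^{-1}\mathcal O_{\mathcal X}\otimes_{\mathcal A}K$. Let $W\in Z$ and $x=g(W)$. Then $\mathcal O^{\rm int}_x=R^h$, where $R$ is the colimit of the local rings of the algebraic blow-ups at the centres of $W$. These blow-ups are isomorphisms away from $a=0$, so $R\otimes_BK=K$.

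The map $R\to W\cap K$ is surjective. Indeed, write an element of $W\cap K$ as $h_1/h_2$ with $h_1,h_2\in B$. Then $h_2$ divides some $a^n$ in $W$. The centre of $W$ on the blow-up of $(h_1,h_2,a^n)$ lies in the chart where $h_2$ generates this ideal, so $h_1/h_2$ comes from $R$.

Thus
$$\mathcal L_W=(W\cap K)^h\otimes_{W\cap K}K.$$
The ring $(W\cap K)^h$ is local and ind-étale over a normal domain, so it is a domain. Hence $\mathcal L_W$ is an algebraic field extension of $K$. By the universal property of henselization, it embeds in the completion $\widehat K$ of $K$ for $v_W$.

**Step 4: irreducibility.** Let $W\in Z$ with $s=p(W)\notin\Sigma^\circ$. Then $v_s(a/f)=0$.

Refine $v_s$ on $F(t)$ to a monomial valuation with values in the lexicographically ordered group $\mathbb R\times\mathbb Z$. To do so, give $u_1$ the value $(|s_1|,1)$ and each other $u_i$ the value $(|s_i|,0)$. Then $a/f$ has value $(0,-1)$.

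So the residue field of $v_s$ carries a $\mathbb Z$-valued valuation for which the residue of $a/f$ has value $-1$. Every root of the reduction of $\Phi$ has value $-1/N$, and so this reduction is irreducible.

Hence $\Phi$ is irreducible over the $v_s$-completion of $F(t)$. This is also the completion $\widehat K_0$ of $K_0$, since $V[t]$ is dense in $C$. As $N$ is prime and $[\widehat K:\widehat K_0]\le[K:K_0]<N$, the polynomial $\Phi$ remains irreducible over $\widehat K$, and therefore over $\mathcal L_W$.

Proposition 2.2 now gives
$$\dim_KH^q(\langle\mathcal X\rangle,\mathcal O_{\mathcal X})\otimes_{\mathcal A}K\ge N-1$$
for all large primes $N$. This proves Theorem 5. ∎

## References

[De] S. Devadas, *Henselian schemes in positive characteristic*, arXiv:2212.08644.

[dJ] A. J. de Jong, *No Theorem B for henselian affine schemes* and *Thm B for hens sch in pos char*, Stacks Project Blog, 2018–2019.

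[GKU] Y. Gongyo, F. Kato and T. Uchiba, *Non-vanishing of the structure-sheaf cohomology of affine henselian schemes and henselian affinoids*, arXiv:2609.30851.

[GS] S. Greco and R. Strano, *Quasicoherent sheaves over affine Hensel schemes*, Trans. Amer. Math. Soc. 268 (1981), 445–465.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[Ka] F. Kato, *On Henselian rigid geometry*, arXiv:1702.00679. We use only its definitions and ring-theoretic statements, not the vanishing theorem it quotes from [GS].

[St] The Stacks Project Authors, *The Stacks Project*, cited by tag.
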